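\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Om{\Omega}
\def\om{\omega}
\def\R{\mathbf R}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\B{\mathcal B}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\MS{\mathcal S}
\def\W{\mathbf W}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hessian trace inequalities up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit necessary and sufficient conditions on a measure $\om$ for the $k$-Hessian trace inequality with target $L^q(\om)$ on a bounded uniformly $(k-1)$-convex $C^2$ domain. All $2\le k\le n$ and $0<q<\infty$ are covered, and $\om$ may have infinite mass near the boundary. Verbitsky's sufficient condition on balls is replaced by a sharp condition on balls and on thin plates parallel to the boundary. The proof rests on a two-sided dyadic description of the Hessian energy, in which the $(k-1)$-Hessian operator in $n-1$ variables accounts for the boundary. Consequences include a Wolff inequality up to the boundary and the exact range of the Hardy--Sobolev inequalities with distance weights.
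\end{abstract}

\maketitle

\section{Introduction}

Let $F_k[u]=S_k(D^2u)$, where $S_k(A)$ is the $k$-th elementary symmetric function of the eigenvalues of $A$. Let $\Om\subset\R^n$ be a bounded uniformly $(k-1)$-convex domain with $C^2$ boundary. We write $\K$ for the cone of $k$-convex functions in $C^2(\overline\Om)$ that vanish on $\partial\Om$, and
\[
\E[u]=\int_\Om |u|\,F_k[u]\,dx .
\]
We determine the Radon measures $\om$ on $\Om$ for which
\begin{equation}\label{trace}
\int_\Om|u|^q\,d\om\le \varkappa\,\E[u]^{\frac q{k+1}},\qquad u\in\K .
\end{equation}
For Lebesgue measure this is the Hessian Sobolev inequality of X.-J. Wang \cite{W}. The case $k=1$ is classical \cite{M}, and we assume $2\le k\le n$ throughout.

Verbitsky \cite[Theorem 4.4]{V} proved \eqref{trace} for $k<\frac n2$ and $q>k+1$ under the condition
\begin{equation}\label{adams}
\om(B_r(x)\cap\Om)\le C\,r^{(n-2k)\frac q{k+1}}\quad\text{for all balls } B_r(x).
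\end{equation}
For $q=k+1$ he used a condition in terms of Riesz capacities. These conditions are necessary on $\R^n$, and for compactly supported $\om$, but they take no account of the vanishing of $u$ on $\partial\Om$. Xiao and Zhang \cite{XZ} showed, for $k\le \frac n2$ and $q>1$, that \eqref{trace} is equivalent to an isocapacitary condition involving the quantities
\begin{equation}\label{cap}
{\rm Cap}(E)=\inf\{\E[u]:\ u\in\K,\ u\le-1\text{ on }E\}
\end{equation}
for all compact $E\subset\Om$; see \cite{WZ} for the complex case. To apply that criterion one has to know the capacity, and the two-sided estimate of Phuc and Verbitsky \cite[Theorem 2.20]{PV} concerns subsets of a single Whitney cube. More recently, He and Ke \cite{HK} treated power weights singular at a point. For $k=n$, Le \cite{Le} derived Poincar\'e inequalities with singular measures from subsolutions, and Gu \cite{Gu} studied equations with distance weights. We know of no earlier explicit characterization of \eqref{trace} that is valid up to the boundary.

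Our main result, Theorem~\ref{main}, is such a characterization. Let $d(x)={\rm dist}(x,\partial\Om)$ and
\begin{equation}\label{Pi}
\Pi(x,r)=\{y\in\Om\cap B_r(x):\ \tfrac12d(x)<d(y)<2d(x)\}.
\end{equation}
This set is a ball if $r\le d(x)/2$, and a plate of width about $r$ and thickness about $d(x)$ for larger $r$. For $k<\frac n2$ and $q>k+1$ we show that \eqref{trace} holds \emph{if and only if}
\begin{equation}\label{plate}
\om(\Pi(x,r))\le C\Big[r^{n-2k}\Big(1+\frac r{d(x)}\Big)\Big]^{\frac q{k+1}},\qquad x\in\Om,\quad 0<r\le\sqrt{d(x)}.
\end{equation}
There are similar criteria for $k\ge\frac n2$, with logarithms at the two critical values $k=\frac n2$ and $k=\frac{n+1}2$. For $q=k+1$ the criterion is a Carleson condition on dyadic cubes and plates. For $q<k+1$ it reads
\[
\int_\Om(\W_\Om\om)^{\frac{kq}{k+1-q}}\,d\om<\infty .
\]
The potential $\W_\Om$, defined in \eqref{WOm}, has two parts. One is the local Wolff potential of $F_k$ in $\R^n$. The other is the Wolff potential of $F_{k-1}$ in $\R^{n-1}$, raised to the power $\frac{k-1}k$. The case $q=1$ gives
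\[
\E[u]\approx\int_\Om\W_\Om\mu\,d\mu,\qquad d\mu=F_k[u]\,dx,\quad u\in\K,
\]
which is a counterpart, for the Dirichlet problem, of Wolff's inequality \cite{HW}.

The idea of combining duality with Labutin's potential estimates \cite{L} is taken from \cite{V}. What is new is their use on slices parallel to the boundary. A Hardy inequality, proved in Sec.~\ref{sec-hardy}, passes from $u$ to its slices. A mollification at the scale $d(x)$, together with a pointwise inequality between $S_k$ and $S_{k-1}$, passes back. This leads in Sec.~\ref{sec-model} to a description of the functions that can be majorized by $|u|$ with a given energy. The trace theorem then follows from known dyadic inequalities, which are recalled with proofs in Sec.~\ref{sec-tree}.

\section{Hessian operators and local potential estimates}

We normalize ${\rm diam}\,\Om=1$. The relations $\lesssim$ and $\approx$ hold with constants depending only on $n,k,q$ and $\Om$, unless otherwise stated. If $R$ is a box, $\lambda R$ is its concentric dilate. Cubes and boxes are half-open.

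Let $\Gamma_k$ be the set of symmetric matrices with $S_j\ge0$ for $1\le j\le k$. A $C^2$ function is $k$-convex if its Hessian lies in $\Gamma_k$. Let $\MS(A_1,\dots,A_k)$ be the symmetric multilinear form with $\MS(A,\dots,A)=S_k(A)$; the notation $A[l]$ means that $A$ is repeated $l$ times. By G\aa rding's theory \cite{G}, \cite{CNS}, $\Gamma_k$ is a convex cone containing the nonnegative matrices, $S_k^{1/k}$ is concave on $\Gamma_k$, and $\MS\ge0$ on $(\Gamma_k)^k$. Hence, for $k$-convex $u_2,\dots,u_k$,
\begin{equation}\label{M}
\MS(A,D^2u_2,\dots,D^2u_k)={\rm tr}(MA),\qquad M\ge0,\quad {\rm div}\,M=0 .
\end{equation}
The last identity is the polarized form of Reilly's identity \cite{R}. For $C^2$ functions it holds in the sense of distributions, by approximation.

Let $e$ be a unit vector, and let $A'$ be the restriction of the quadratic form $A$ to $e^\perp$. Then
\begin{equation}\label{restr}
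k\,\MS(e\otimes e,A[k-1])=S_{k-1}(A').
\end{equation}
Using this for each order up to $k$, we see that $A\in\Gamma_k$ implies $A'\in\Gamma_{k-1}$. Moreover,
\begin{equation}\label{newton}
S_k(A)\le {\rm tr}A\cdot S_{k-1}(A'),\qquad A\in\Gamma_k .
\end{equation}
To see this, write $A=\left(\begin{smallmatrix}A'&b\\ b^T&a\end{smallmatrix}\right)$, and let $M'\ge0$ be the gradient of $S_{k-1}$ at $A'$. Then
\begin{align*}
S_k(A)&=S_k(A')+aS_{k-1}(A')-M'b\cdot b,\\
kS_k(A')&={\rm tr}A'\cdot S_{k-1}(A')-{\rm tr}\big(M'(A')^2\big),
\end{align*}
and \eqref{newton} follows because ${\rm tr}A'\ge0$.

Uniform $(k-1)$-convexity of $\Om$ means that the first $k-1$ elementary symmetric functions of the principal curvatures of $\partial\Om$ are positive. As in \cite{CNS}, there are then $\rho\in\K$ and $c_0>0$ such that
\begin{equation}\label{rho}
-\rho\approx d,\qquad D^2\rho-c_0\,{\rm Id}\in\Gamma_k\quad\text{in }\overline\Om .
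\end{equation}
One starts with $-d+Cd^2$ near $\partial\Om$ and makes it constant away from $\partial \Om$ by composing with a convex nondecreasing function. One then adds a small multiple of $\zeta(x)|x|^2$, with a suitable cut-off $\zeta\in C_0^\infty(\Om)$.

We use three further results. The first is Wang's Minkowski inequality (\cite[Theorem 5.1]{W}; see also \cite[Sec.~3]{V}): $\E^{1/(k+1)}$ is subadditive on $\K$. The second is the existence theorem of \cite{CNS}: on a smooth bounded uniformly $(k-1)$-convex domain, $F_k[v]=g$ has a $k$-convex solution with zero boundary values, smooth up to the boundary, if $g$ is smooth and positive on the closure.

The third is Labutin's estimate \cite{L} (see also \cite{PV}). Let $1\le m\le N$, let $w\le0$ be $m$-convex in $B_{3r}(x)\subset\R^N$, and put
\[
\W^r(x)=\int_0^r\Big(s^{2m-N}\int_{B_s(x)}F_m[w]\Big)^{\frac1m}\frac{ds}s .
\]
Then
\begin{equation}\label{lab}
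\W^{r/16}(x)\lesssim|w(x)|\lesssim \W^{2r}(x)+\inf_{B_r(x)}|w| .
\end{equation}
For $m\le N/2$ this is the result of \cite{L}, where $r/8$ stands in place of $r/16$. The other cases follow by regarding $w$ as a function of additional dummy variables.

\begin{lemma}\label{lem-lab}
Let $1\le m\le N\le n$, let $D\subset\R^N$ be a cube, and let $w\le0$ be $C^2$ and $m$-convex in $600nD$. For a dyadic subcube $R$ of $D$ with side $\ell(R)$, put
\[
\theta_R=\Big(\ell(R)^{2m-N}\int_{3R}F_m[w]\Big)^{\frac1m}.
\]
Then
\begin{gather}
\sum_R\theta_R\chi_{3R}\lesssim|w|\quad\text{on }3D,\label{L1}\\
|w|\lesssim\sum_R\theta_R\chi_R+\inf_D|w|\quad\text{on }D,\label{L2}\\
\frac1{|R_0|}\int_{R_0}\sum_{R\subseteq R_0}\theta_R\chi_R\lesssim\theta_{R_0}\quad\text{for every dyadic }R_0\subseteq D.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
If $x\in3R$, then $\theta_R$ is bounded by a multiple of the part of the Wolff integral at $x$ over $3\sqrt N\ell(R)<s<6\sqrt N\ell(R)$. Each generation has at most $3^N$ such cubes, so \eqref{lab} gives \eqref{L1}.

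If $x\in R$ and $s\le\ell(R)$, then $B_s(x)\subset3R$. Hence $\W^{\ell(D)}\lesssim\sum\theta_R\chi_R$ on $D$. Since $|w|$ is nonnegative and superharmonic, its mean over $B_{\ell(D)/2}(x)$ is at most $C|w(y)|$ for all $x,y\in D$. This gives \eqref{L2}.

By Jensen's inequality, the mean of $\theta_R$ over the cubes $R\subseteq R_0$ of side $2^{-i}\ell(R_0)$ is at most $3^{N/m}4^{-i}\theta_{R_0}$. Summing over $i$ gives \eqref{L3}.
\end{proof}

Since $\partial\Om$ is only $C^2$, we use the following substitute for the solution of the Dirichlet problem.

\begin{lemma}\label{lem-dir}
Let $g\in C_0^\infty(\Om)$, $g\ge0$, $g\not\equiv0$. There is $v\in\K$ such that $F_k[v]\ge g$ and $\E[v]\le2\int_\Om|v|g\,dx$.
\end{lemma}

\begin{proof}
Fix $A>0$ with $F_k[A\rho]\ge g+1$, and let $\eta>0$ be small. A sublevel set of a mollification of $\rho$ gives a smooth uniformly $(k-1)$-convex open set $\Om_\eta$ with $\{\rho\le-2\eta\}\subset\Om_\eta\subset\{\rho<-\eta\}$. Solve $F_k[v_\eta]=g+\eta$ in $\Om_\eta$ with zero boundary values. By comparison, $A\rho\le v_\eta\le0$.

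Let $v$ be a regularized maximum of $v_\eta-5A\eta$ and $2A\rho$ that equals the maximum wherever the two functions differ by at least $A\eta/2$. Then $v=2A\rho$ near $\partial\Om_\eta$, so $v$ extends by $2A\rho$ to an element of $\K$. On $\{\rho\le-6\eta\}$, which contains ${\rm supp}\,g$, we have $v=v_\eta-5A\eta$. Thus $F_k[v]\ge g$.

Next, $|v|\le2A|\rho|$ in $\Om$, and $\int_\Om F_k[v]=\int_\Om F_k[2A\rho]$ by \eqref{M}. Splitting $\Om$ at the level $\rho=-6\eta$, we get $\E[v]\le\int|v|g+O(\eta)$. Finally, $\Delta v\ge g^{1/k}$ by Maclaurin's inequality, so $|v|$ dominates the Green potential of $g^{1/k}$. Hence $\int|v|g$ has a positive lower bound independent of $\eta$, and a small $\eta$ gives the claim.
\end{proof}

\section{Boundary boxes and Hessian Hardy inequalities}\label{sec-hardy}

Let $z\in\Om$ lie in the layer $4^{-j-1}<d\le4^{-j}$, $j\ge0$. Choose a nearest point $\bar z\in\partial\Om$, and let $e$ be the inner unit normal at $\bar z$. For a small $\varepsilon=\varepsilon(n,\Om)$, let $T=T(z)=T'\times J$ be a box centered at $z$, where $T'$ is a cube in $e^\perp$ of side $L$, and $J$ is an interval of length $t$ in the direction $e$, with
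\[
L=\varepsilon2^{-j},\qquad t=\varepsilon4^{-j}.
\]
Thus $t\approx L^2\approx d(z)$ and $L/t=2^j$. We put $T^*=1000nT$. The symbols $e,L,t$ always refer to the box under consideration.

\begin{lemma}\label{lem-cover}
If $\varepsilon$ is small enough, there is a family $\B$ of boxes $T(z)$, finitely many from each layer, that covers $\Om$ and has the following properties:
\begin{enumerate}
\item[(i)] $T^*\subset\Om$, and $|d-d(z)|\le\frac14d(z)$ on $T^*$;
\item[(ii)] each set $\Pi(x,\sqrt{d(x)})$ meets a bounded number of the boxes $T^*$. In particular, these boxes have bounded overlap.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $d$ as the signed distance. The interior and exterior ball conditions give $|d(\bar z+y)-y\cdot e|\le C|y|^2$. Hence $|d-d(z)|\le C(\varepsilon d(z)+d(z)^2)$ on $T^*$, with $C$ independent of $\varepsilon$. This proves (i) when $d(z)$ is small. For the other $z$, (i) follows from the Lipschitz continuity of $d$ on decreasing $\varepsilon$. We fix such an $\varepsilon\le1/(5\sqrt n)$.

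Let $\delta>0$ be small. In each layer choose a maximal set of points $z$ for which the boxes $\delta T(z)$ are disjoint. If $z_1$ is any point of the layer, then $\delta T(z_1)$ meets one of the chosen boxes $\delta T(z)$. The normal to $\partial\Om$ is Lipschitz, so the axes of the two boxes differ by $O(L)$. Therefore $|z_1-z|\le C\delta L$ and $|(z_1-z)\cdot e|\le C\delta(t+L^2)\le C'\delta t$. For small $\delta$ this gives $z_1\in T(z)$, so the chosen boxes cover $\Om$.

The boxes counted in (ii) come from a bounded number of layers. They lie in the set $\{y\in\Om:|y-x|\le C\sqrt{d(x)},\ d(y)\le Cd(x)\}$, whose volume is $\lesssim d(x)^{(n+1)/2}\approx|\delta T|$. This proves (ii).
\end{proof}

We fix such a family $\B$. In $T^*$ we use orthonormal coordinates $(x',s)\in e^\perp\times\R$, and we denote by $F'_{k-1}$ the $(k-1)$-Hessian operator in the variables $x'$. By \eqref{restr}, the slices $u(\cdot,s)$ of a $k$-convex function are $(k-1)$-convex.

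\begin{theorem}\label{hardy}
For every $u\in\K$,
\begin{equation}\label{hardy-ineq}
\sum_{T\in\B}\int_{T^*}\Big(\frac{u^2F'_{k-1}[u]}{t^2}+\frac{|u|^{k+1}}{t^{k+1}}\Big)dx\lesssim\E[u].
\end{equation}
\end{theorem}

\begin{proof}
We iterate the classical Picone argument; compare \cite{AHu} and, for $k=n$, \cite[Proposition 6.7]{Le}. Let $v\in C^2(\overline\Om)$ be $k$-convex and negative on $\overline\Om$. Put $\phi=u/v\ge0$ and
\[
I_l=\int_\Om|v|\,\phi^{l+1}\,\MS(D^2v[l],D^2u[k-l])\,dx,\qquad 0\le l\le k.
\]
For $l<k$, let $M$ be the matrix in \eqref{M} that represents $\MS(\,\cdot\,,D^2v[l],D^2u[k-l-1])$. We have $vDu-uDv=v^2D\phi$, and $\phi=0$ on $\partial\Om$. Integration by parts gives
\begin{align*}
I_l-I_{l+1}&=-\int_\Om\phi^{l+1}\,{\rm tr}\big(M(vD^2u-uD^2v)\big)\\
&=(l+1)\int_\Om v^2\phi^l\,MD\phi\cdot D\phi\ge0 .
\end{align*}
Thus $I_l\le I_0=\E[u]$. Take $v=-(\eta-\rho)^{1/2}$ and let $\eta\downarrow0$. By Fatou's lemma,
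\begin{equation}\label{picone}
\int_\Om|u|^{l+1}\MS(H[l],D^2u[k-l])\le\E[u],\qquad H=\frac{D^2\rho}{2|\rho|}+\frac{D\rho\otimes D\rho}{4\rho^2}.
\end{equation}

On $T^*$ we have $|\rho|\approx t$ and $|D\rho-D\rho(\bar z)|\lesssim\sqrt t$. The vector $D\rho(\bar z)$ is parallel to $e$ and has length $\approx1$. Hence $(e\cdot\xi)^2\lesssim(D\rho\cdot\xi)^2+t|\xi|^2$ for all $\xi$. In view of \eqref{rho}, there is $c>0$ such that
\[
H-c\,(t^{-2}e\otimes e+t^{-1}{\rm Id})\in\Gamma_k\quad\text{on }T^*.
\]
The positivity of $\MS$ and \eqref{restr} now give
\[
\MS(H,D^2u[k-1])\gtrsim t^{-2}F'_{k-1}[u],\qquad S_k(H)\gtrsim t^{-k-1}\quad\text{on }T^*.
\]
It remains to use \eqref{picone} with $l=1$ and $l=k$, and the bounded overlap.
\end{proof}

\section{Dyadic trace inequalities}\label{sec-tree}

The results of this section are known; see \cite{COV} for $\tau<1$ and \cite{ARS} for $\tau\ge1$. We include short proofs in the form that we need.

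Let $(X,\nu)$ be a measure space covered by a countable family $\mathcal D$ of sets of finite measure. Assume that any two members of $\mathcal D$ are nested or disjoint, and that each is contained in only finitely many others. Members of measure zero are discarded. Given $m\ge1$ and weights $c_R>0$, put
\[
w_R=\Big(\frac{\nu(R)}{c_R}\Big)^{\frac1m},\qquad W=\sum_Rw_R\chi_R,\qquad h_R=\sum_{S\supseteq R}c_S^{-1/m}.
\]
For coefficients $a_R\ge0$, put $f=\sum a_R\chi_R$ and $N(a)=\sum a_R^{m+1}c_R$. H\"older's inequality gives $f^{m+1}\le W^m\sum a_R^{m+1}w_R^{-m}\chi_R$, and therefore
\begin{equation}\label{tree-picone}
\int_{\{W<\infty\}} f^{m+1}W^{-m}\,d\nu\le N(a).
\end{equation}
We also use the elementary relation
\begin{equation}\label{parts}
\sum_i x_i(x_1+\dots+x_i)^{s-1}\approx\Big(\sum_ix_i\Big)^s,\qquad x_i\ge0,\quad s>0,
\end{equation}
whose constants depend only on $s$.

\begin{lemma}\label{tree}
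Let $\tau>0$, and let $A\in[0,\infty]$ be the least constant such that $\int f^{(m+1)\tau}d\nu\le A\,N(a)^\tau$ for all $a$. Then, with constants depending only on $m$ and $\tau$,
\[
A\approx\begin{cases}
\big(\int W^{\frac{m\tau}{1-\tau}}d\nu\big)^{1-\tau},&\tau<1,\\[3pt]
\sup_R\big(\nu(R)^{-1}\sum_{S\subseteq R}\nu(S)w_S\big)^m,&\tau=1,\\[3pt]
\sup_R\nu(R)h_R^{m\tau},&\tau>1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\tau<1$ and $s=\frac{m\tau}{1-\tau}$. The upper bound follows from \eqref{tree-picone} and H\"older's inequality. For the lower bound we may assume that $\mathcal D$ is finite. Take $a_R=w_R\Lambda_R^{\alpha-1}$, where $\Lambda_R=\sum_{S\supseteq R}w_S$ and $\alpha=\frac s{(m+1)\tau}$. By \eqref{parts}, $f\approx W^\alpha$ and
\[
N(a)=\sum_R\nu(R)w_R\Lambda_R^{s-1}\approx\int W^sd\nu .
\]
Hence $\int W^sd\nu\lesssim A(\int W^sd\nu)^\tau$.

Let $\tau=1$ and $p=\frac{m+1}m$. By duality, $A^{1/m}$ is the best constant in
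\[
\sum_R\nu(R)w_R\Big(\frac1{\nu(R)}\int_Rg\,d\nu\Big)^p\le C\int g^p\,d\nu,\qquad g\ge0 .
\]
The choice $g=\chi_R$ gives the lower bound. For the upper bound, group the sets on which the mean of $g$ exceeds a given level under the maximal such sets, and integrate over the levels. This bounds the left side by $\sup_R\nu(R)^{-1}\sum_{S\subseteq R}\nu(S)w_S$ times $\int(g^*)^pd\nu$, where $g^*$ is the dyadic maximal function. Doob's inequality finishes this case.

Let $\tau>1$. The choice $a_S=c_S^{-1/m}$ for $S\supseteq R$, and $a_S=0$ otherwise, gives the lower bound. Conversely, let $N(a)=1$ and $G=\sum a_R^{m+1}c_Rh_R^{m\tau}\chi_R$. Following Hedberg's method \cite{AH}, split the sum $f(x)$ according to whether $h_R\le h$ or $h_R>h$. Since $\sum_{R\ni x,\,h_R>h}c_R^{-1/m}h_R^{-\tau}\lesssim h^{1-\tau}$, H\"older's inequality gives
\[
f(x)^{m+1}\lesssim h^m+G(x)h^{m(1-\tau)}.
\]
Choosing $h^{m\tau}=G(x)$ yields $f^{(m+1)\tau}\lesssim G$, and $\int G\,d\nu\le\sup_R\nu(R)h_R^{m\tau}$.
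\end{proof}

\section{A dyadic description of the Hessian energy}\label{sec-model}

Let $T=T'\times J\in\B$. A \emph{plate} of $T$ is a set $P=P'\times J$, where $P'$ is a dyadic subcube of $T'$ of side $\ell(P)\ge t$. The plates of side $t$ are $n$-dimensional cubes. Their dyadic subcubes $Q$, of side $\ell(Q)\le t$, are the \emph{cubes} of $T$. We denote the two families by $\PP(T)$ and $\QQ(T)$, and give them the weights
\[
c_P=\frac{\ell(P)^{n+1-2k}}t,\qquad c_Q=\ell(Q)^{n-2k}.
\]
The sets of side $t$ belong to both families, with the same weight. Given coefficients $a_Q\ge0$ and $b_P\ge0$, put
\begin{align*}
f_T&=\sum_{Q\in\QQ(T)}a_Q\chi_Q+\Big(\sum_{P\in\PP(T)}b_P\chi_P\Big)^{\frac k{k+1}},\\
N_T&=\sum_{Q\in\QQ(T)}a_Q^{k+1}c_Q+\sum_{P\in\PP(T)}b_P^{k}c_P .
\end{align*}

\begin{theorem}\label{model}
{\rm(a)} For every $u\in\K$ there are coefficients such that $|u|\le f_T$ on $T$ for all $T\in\B$, and $\sum_TN_T\lesssim\E[u]$.

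{\rm(b)} For any coefficients, only finitely many of which are nonzero, there is $u\in\K$ such that $|u|\ge f_T$ on $T$ for all $T\in\B$, and $\E[u]\lesssim\sum_TN_T$.
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
It is enough to obtain $|u|\lesssim f_T$, since the coefficients can then be multiplied by a constant. Fix $T$, and let $E_T$ be the corresponding term in \eqref{hardy-ineq}.

Apply Lemma~\ref{lem-lab} to $u$, with $(N,m)=(n,k)$, in each cube $D\in\QQ(T)$ of side $t$, and set $a_Q=\theta_Q$. By \eqref{L1},
\begin{equation}\label{cost-a}
\sum_Qa_Q^{k+1}c_Q=\sum_Q\theta_Q\int_{3Q}F_k[u]\lesssim\int_{T^*}|u|F_k[u].
\end{equation}
By \eqref{L2},
\begin{equation}\label{split}
|u|\lesssim\sum_Qa_Q\chi_Q+\inf_D|u|\quad\text{on }D .
\end{equation}

We estimate the last term on a single slice. By Fubini's theorem, there is $s\in J$ such that $w=u(\cdot,s)$ satisfies
\begin{equation}\label{slice}
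\int_{3T'}\big(t^{-1}w^2F_{k-1}[w]+t^{-k}|w|^{k+1}\big)\,dx'\le E_T .
\end{equation}
Apply Lemma~\ref{lem-lab} to $w$ in $T'$, with $(N,m)=(n-1,k-1)$. For a plate $P$, denote the number attached to $P'$ by $\vartheta_P$, so that
\[
\vartheta_P^{k-1}c_P=\frac1t\int_{3P'}F_{k-1}[w].
\]
Let $w_0=\inf_{T'}|w|$ and $D=D'\times J$. We average \eqref{L2} over $D'$, and use \eqref{L3} for the subcubes of $D'$. This gives
\begin{equation}\label{infD}
\inf_D|u|\le\frac1{|D'|}\int_{D'}|w|\lesssim\sum_{P\supseteq D}\vartheta_P+w_0 .
\end{equation}

Let $\Lambda_P$ be the sum of $\vartheta_S$ over the plates $S\supseteq P$. Set $b_P=\vartheta_P\Lambda_P^{1/k}$, and add $w_0^{(k+1)/k}$ to the coefficient of the largest plate $P=T$. Then \eqref{split}, \eqref{infD} and \eqref{parts} show that $|u|\lesssim f_T$ on $T$.

If $P\subseteq S$, then $3P'\subseteq3S'$. Hence $\Lambda_P\lesssim|w|$ on $3P'$, by \eqref{L1}. Using \eqref{L1} once more, and then \eqref{slice}, we get
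\[
\sum_P\vartheta_P^k\Lambda_Pc_P=\frac1t\int\sum_P\vartheta_P\Lambda_P\chi_{3P'}\,F_{k-1}[w]\lesssim\frac1t\int_{3T'}w^2F_{k-1}[w]\le E_T .
\]
Since $L^2\approx t$, we also have
\[
w_0^{k+1}c_T\le\frac{L^{2-2k}}t\int_{T'}|w|^{k+1}\lesssim E_T .
\]
Add these two bounds to \eqref{cost-a} and sum over $T$. Theorem~\ref{hardy} completes the proof of (a).
\end{proof}

For (b) we need a duality lemma. Let $D_1,\dots,D_r$ be cubes, each belonging to some $\QQ(T)$. Choose $\varphi_i\in C_0^\infty(\Om)$ with $\chi_{\frac12D_i}\le\varphi_i\le\chi_{D_i}$.

\begin{lemma}\label{dual}
Let $y_1,\dots,y_r$ and $A$ be positive numbers. Suppose that
\begin{equation}\label{dual-hyp}
\sum_iy_i^{k+1}\lambda_i\int_\Om\frac{\varphi_i}{|v|^k}\,dx\le A
\end{equation}
whenever $\lambda_i\ge0$, $v\in\K\setminus\{0\}$ and $F_k[v]\ge\sum\lambda_i\varphi_i$. Then there is $u\in\K$ such that $\E[u]\lesssim A$ and $|u|\ge y_i$ on $D_i$ for every $i$.
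\end{lemma}

\begin{proof}
Let $\lambda_i\ge0$ be not all zero, let $g=\sum\lambda_i\varphi_i$, and take $v$ from Lemma~\ref{lem-dir}. The function $u_\lambda=(2A/\E[v])^{1/(k+1)}v$ has energy $2A$. By H\"older's inequality, \eqref{dual-hyp}, and the bound $\E[v]\le2\int|v|g$,
\begin{equation}\label{sep}
\sum_i\lambda_iy_i\int\varphi_i\le A^{\frac1{k+1}}\Big(\int|v|g\Big)^{\frac k{k+1}}\le\sum_i\lambda_i\int|u_\lambda|\varphi_i .
\end{equation}
The set
\[
\Big\{\Big(\int(-u)\varphi_i\Big)_{i=1}^r:\ u\in\K,\ \E[u]\le2A\Big\}\subset\R^r
\]
is convex by Wang's Minkowski inequality. It meets the open orthant $\{\xi:\xi_i>\frac12y_i\int\varphi_i\text{ for all }i\}$. Otherwise a separating functional would have coefficients $\lambda_i\ge0$, not all zero, and would contradict \eqref{sep}.

Thus there is $u\in\K$ with $\E[u]\le2A$ such that the mean of $|u|$ over each $D_i$ is $\gtrsim y_i$. Since $|u|$ is nonnegative and superharmonic, $|u|\gtrsim y_i$ everywhere on $D_i$. A constant multiple of $u$ has the required properties.
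\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}{\rm(b)}]
By the Minkowski inequality, we may treat the two terms of $f_T$ separately. In each case we verify \eqref{dual-hyp}. Note that $v<0$ in $\Om$, by the strong maximum principle.

Suppose first that all $b_P=0$. Partition each set $\{f_T>0\}$ into finitely many cubes $D_i\in\QQ(T)$ on which $f_T$ has a constant value $y_i$. The left side of \eqref{dual-hyp} is at most $\sum_T\int_Tf_T^{k+1}|v|^{-k}F_k[v]$. Apply \eqref{tree-picone} to the family $\QQ(T)$, with $m=k$ and $d\nu=F_k[v]\,dx$. Here $W\lesssim|v|$ by \eqref{L1}, so the integral over $T$ is $\lesssim N_T$, as required.

Suppose now that all $a_Q=0$. Let the $D_i$ be the cubes of side $t$, from all the boxes $T$, on which $f_T>0$. On each of them $f_T$ has a constant value $y_i$. Fix $T$ and put $B=\sum_{P\in\PP(T)}b_P\chi_P$, so that $y_i^{k+1}=B^k$ on the cubes $D_i$ that come from $T$.

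Let $\psi\ge0$ be a smooth radial function of integral one, supported in $B_{2\sqrt n}(0)$ and positive on $\overline{B_{\sqrt n}(0)}$. Put $\psi_t=t^{-n}\psi(\cdot/t)$ and $\tilde v=v*\psi_t$. This function is $k$-convex and negative in $600nT$. By the mean value inequality,
\begin{equation}\label{moll}
|\tilde v|\le|v|,\qquad \Delta\tilde v=v*\Delta\psi_t\lesssim t^{-2}|v|\quad\text{on }T .
\end{equation}
By the concavity of $S_k^{1/k}$,
\[
F_k[\tilde v]^{1/k}\ge F_k[v]^{1/k}*\psi_t\gtrsim\lambda_i^{1/k}\quad\text{on }D_i .
\]
Combining this with \eqref{newton} and \eqref{moll}, we obtain the key estimate
\[
\frac{\lambda_i}{|v|^k}\lesssim\frac{\Delta\tilde v\,F'_{k-1}[\tilde v]}{|v|^k}\lesssim\frac{F'_{k-1}[\tilde v]}{t^2\,|\tilde v|^{k-1}}\quad\text{on }D_i .
\]
Hence the contribution of $T$ to \eqref{dual-hyp} is at most a constant times
\begin{equation}\label{contr}
\frac1{t^2}\int_J\int_{T'}\frac{B^k}{|\tilde v|^{k-1}}\,F'_{k-1}[\tilde v]\,dx'\,ds .
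\end{equation}
For fixed $s$, apply \eqref{tree-picone} to the cubes $P'$, with $m=k-1$, weights $tc_P=\ell(P)^{(n-1)-2(k-1)}$, and $d\nu=F_{k-1}[\tilde v(\cdot,s)]\,dx'$. By \eqref{L1} in dimension $n-1$, we have $W\lesssim|\tilde v(\cdot,s)|$. So the inner integral in \eqref{contr} is $\lesssim tN_T$. Since $|J|=t$, the quantity \eqref{contr} is $\lesssim N_T$. Summing over $T$ verifies \eqref{dual-hyp} with $A\approx\sum_TN_T$.
\end{proof}

Theorem~\ref{model} determines the capacity \eqref{cap} up to constants.

\begin{corollary}\label{cor-cap}
For every compact set $E\subset\Om$,
\[
{\rm Cap}(E)\approx\sum_{T\in\B}\inf\{N_T:\ f_T\ge1\text{ on }E\cap T\},
\]
where each infimum is taken over finitely supported coefficients.
\end{corollary}

\begin{proof}
The set $E$ meets finitely many boxes, so (b) gives the upper bound. For the lower bound, apply (a) to a function $u$ admissible in \eqref{cap}. Since $F_k[u]$ is bounded, the coefficients constructed there satisfy $a_Q=O(\ell(Q)^2)$. Hence a finite part of them already gives $f_T\ge\frac12$ on $E\cap T$.
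\end{proof}

\section{Hessian trace inequalities up to the boundary}\label{sec-main}

For a Radon measure $\om$ on $\Om$, define
\begin{equation}\label{WOm}
\W_\Om\om=\sum_{T\in\B}\Bigg\{\sum_{Q\in\QQ(T)}\Big(\frac{\om(Q)}{c_Q}\Big)^{\frac1k}\chi_Q+\Bigg[\sum_{P\in\PP(T)}\Big(\frac{\om(P)}{c_P}\Big)^{\frac1{k-1}}\chi_P\Bigg]^{\frac{k-1}k}\Bigg\}.
\end{equation}
For $d,r>0$, let
\[
\gamma(d,r)=\begin{cases}
r^{n-2k}\,(1+r/d),&2k<n,\\[2pt]
(1+r/d)\,[\log(2+d/r)]^{-k},&2k=n,\\[2pt]
d^{-1}\big[\log\big(2+\frac{\sqrt d}{r+d}\big)\big]^{1-k},&2k=n+1,\\[2pt]
d^{\frac{n-1}2-k},&2k>n+1.
\end{cases}
\]

\begin{theorem}\label{main}
Let $2\le k\le n$, $0<q<\infty$ and $\tau=\frac q{k+1}$. Let $\Om$ be a bounded uniformly $(k-1)$-convex domain with $C^2$ boundary, and let $\om$ be a nonnegative Radon measure on $\Om$, not necessarily finite. Let $\varkappa\in[0,\infty]$ be the least constant in \eqref{trace}.

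{\rm(i)} If $q>k+1$, then
\[
\varkappa\approx\sup_{x\in\Om}\ \sup_{0<r\le\sqrt{d(x)}}\frac{\om(\Pi(x,r))}{\gamma(d(x),r)^{\tau}} .
\]

{\rm(ii)} If $q=k+1$, then
\[
\varkappa\approx\sup\Bigg[\frac1{\om(R)}\sum_{S\in\mathcal D,\ S\subseteq R}\om(S)\Big(\frac{\om(S)}{c_S}\Big)^{\frac1m}\Bigg]^m .
\]
The supremum is taken over $T\in\B$, over the two choices $(\mathcal D,m)=(\QQ(T),k)$ and $(\mathcal D,m)=(\PP(T),k-1)$, and over $R\in\mathcal D$ with $\om(R)>0$.

{\rm(iii)} If $q<k+1$, then
\[
\varkappa\approx\Big(\int_\Om(\W_\Om\om)^{\frac{kq}{k+1-q}}\,d\om\Big)^{1-\tau}.
\]
The constants depend only on $n,k,q$ and $\Om$.
\end{theorem}

\begin{proof}
Let $X$ be the disjoint union of the boxes $T\in\B$, each carrying the restriction of $\om$. Let $A_1$ be the constant of Lemma~\ref{tree} for the family of all cubes, with $m=k$. Let $A_2$ be the constant for the family of all plates, with $m=k-1$. By monotone convergence, finitely supported coefficients suffice to compute both. We have
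\[
\int_\Om|u|^qd\om\approx\sum_T\int_T|u|^qd\om,\qquad
f_T^q\approx\Big(\sum a_Q\chi_Q\Big)^{(k+1)\tau}+\Big(\sum b_P\chi_P\Big)^{k\tau}.
\]
Therefore Theorem~\ref{model}(a) gives $\varkappa\lesssim A_1+A_2$, and Theorem~\ref{model}(b) gives $A_1+A_2\lesssim\varkappa$. Statements (ii) and (iii) now follow from Lemma~\ref{tree} and the bounded overlap of the boxes.

For (i), Lemma~\ref{tree} gives $\varkappa\approx\sup_R\om(R)h_R^{m\tau}$, where $R$ runs over all cubes and plates. Write $\ell=\ell(R)$. Summing over the ancestors of $R$, we find
\[
h_Q^{-k}\approx\begin{cases}\ell^{n-2k},&2k<n,\\ [\log\frac{2t}\ell]^{-k},&2k=n,\\ t^{n-2k},&2k>n,\end{cases}
\qquad
h_P^{1-k}\approx\frac1t\begin{cases}\ell^{n+1-2k},&2k\le n,\\ [\log\frac{2L}\ell]^{1-k},&2k=n+1,\\ L^{n+1-2k},&2k>n+1.\end{cases}
\]
Thus $h_R^{-m}\approx\gamma(t,\ell)$ for all plates, and also for all cubes if $2k\le n$. If $2k>n$ and $P$ is the plate of side $t$ containing a cube $Q$, then $h_Q^{-k}\approx c_P\ge h_P^{1-k}$ and $\gamma(t,\ell(Q))\approx\gamma(t,t)$. In that case the cubes are dominated by the plates, whichever of the two normalizations is used. In all cases, then,
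\begin{equation}\label{cells}
\varkappa\approx\sup_R\frac{\om(R)}{\gamma(t,\ell(R))^\tau}.
\end{equation}

The function $\gamma$ changes by a bounded factor when its arguments do. If $x\in R$, then $R\subset\Pi(x,2\sqrt n\,\ell(R))$ by Lemma~\ref{lem-cover}(i), and $2\sqrt n\,\ell(R)\le\sqrt{d(x)}$. Conversely, let $r\le\sqrt{d(x)}$. By Lemma~\ref{lem-cover}(ii), $\Pi(x,r)$ is covered by a bounded number of cubes or plates with $\ell(R)\approx r$ and $t\approx d(x)$. Hence \eqref{cells} is equivalent to (i).
\end{proof}

The first consequence is the Wolff inequality announced in the Introduction.

\begin{corollary}
If $u\in\K$ and $d\mu=F_k[u]\,dx$, then $\E[u]\approx\int_\Om\W_\Om\mu\,d\mu$.
\end{corollary}

\begin{proof}
Verbitsky's Schwarz inequality \cite[Theorem 3.1]{V} states that $\int|v|\,d\mu\le\E[v]^{\frac1{k+1}}\E[u]^{\frac k{k+1}}$ for $v\in\K$. Equality holds for $v=u$. Thus $\varkappa=\E[u]^{\frac k{k+1}}$ for $\om=\mu$ and $q=1$, and Theorem~\ref{main}(iii) applies.
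\end{proof}

Taking for $\om$ a Dirac mass in Theorem~\ref{main}(i) gives the sharp boundary decay in the range $k>\frac n2$.

\begin{corollary}
For $x\in\Om$,
\[
\sup_{u\in\K\setminus\{0\}}\frac{|u(x)|^{k+1}}{\E[u]}\approx\begin{cases}d(x)\big(\log\frac1{d(x)}\big)^{k-1},&2k=n+1,\\[2pt] d(x)^{k-\frac{n-1}2},&2k>n+1.\end{cases}
\]
\end{corollary}

We next find all Hardy--Sobolev inequalities with a power of the distance as weight.

\begin{corollary}\label{weights}
Let $\beta\in\R$, $d\om=d(x)^\beta dx$ and $\tau=\frac q{k+1}$. If $q<k+1$, then \eqref{trace} holds with a finite constant if and only if $\beta>-1-k\tau$. If $q\ge k+1$, it does so if and only if
\begin{equation}\label{beta}
\tau(n-2k)\le n+\min(\beta,0)\quad\text{and}\quad\tau(n-1-2k)\le n+1+2\beta .
\end{equation}
\end{corollary}

\begin{proof}
Here the constants may depend on $\beta$. We have $\om(R)\approx t^\beta\ell^{n-1}\min(\ell,t)$. Hence $\om(Q)/c_Q\approx t^\beta\ell^{2k}$ and $\om(P)/c_P\approx t^{\beta+2}\ell^{2k-2}$. These ratios increase geometrically with $\ell$, up to the value $\approx t^{\beta+k+1}$ at $P=T$. It follows that $\W_\Om\om\approx d^{(\beta+k+1)/k}$, and Theorem~\ref{main}(iii) gives the first claim. Likewise, Theorem~\ref{main}(ii) gives the condition $\beta\ge-k-1$, which is \eqref{beta} for $\tau=1$.

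For $\tau>1$ we use \eqref{cells}. If $2k\le n$, it is enough to examine $\ell\to0$, $\ell=t$ and $\ell=L$. The first two give the first inequality in \eqref{beta}, and the third gives the second. If $2k>n$, the supremum within each box is comparable to the value at $\ell=L$, which gives the second inequality. In this range the second inequality implies the first.
\end{proof}

\section{Remarks on the trace conditions}

Let $2\le k<\frac n2$ and $q>k+1$. Since $\gamma(d,r)\ge r^{n-2k}$, condition \eqref{adams} implies \eqref{plate}. Thus Theorem~\ref{main}(i) contains \cite[Theorem 4.4]{V} for these $k$. The improvement is strict. Condition \eqref{adams} forces $\om(\Om)<\infty$, whereas Corollary~\ref{weights} admits the infinite measure $d^{-2}dx$ for $q$ close to $k+1$.

One might expect the sharp condition to be \eqref{adams} restricted to balls with $r\le d(x)/2$, as it is for $k=1$ by Hardy's inequality. This is false for $k\ge2$. If $-2k<\beta<-k-1$ and $q>k+1$ is close to $k+1$, then $d^\beta dx$ satisfies the restricted condition but violates \eqref{beta}. The plates therefore cannot be omitted from \eqref{plate}.

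\end{document}
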